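\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\An{\mathbb A}
\newcommand\g{\mathfrak g}
\newcommand\ME{\mathcal M_{<\infty}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\na{\nabla}
\newcommand\dd{\partial}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}

\title{Bubbling for Vortices over the Plane via an Energy Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

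\begin{document}

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian way on an aspherical symplectic manifold that is convex at infinity. F.~Ziltener proved that vortices over the plane with bounded energy subconverge to a stable map made of vortices and holomorphic spheres in the symplectic quotient.

We give a short, self-contained proof. The bubble tree is read off from a finite grid of points, obtained by cutting the plane into horizontal and vertical strips of equal energy. The proof needs no hard or soft rescaling, no Uhlenbeck compactness, no equivariant action functional, and no separate argument for marked points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main result}\label{sec:main}

Let $G$ be a compact connected Lie group acting on a symplectic manifold $(M,\om)$ with an equivariant moment map $\mu$. We identify the Lie algebra $\g$ with its dual by an invariant inner product. We also fix an invariant $\om$-compatible almost complex structure $J$, with metric $\lan\cdot,\cdot\ran=\om(\cdot,J\cdot)$ and Levi-Civita connection $\na$. Writing $X_\xi(x)=L_x\xi$ for the infinitesimal action of $\xi\in\g$, our sign convention is
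\begin{equation}\label{eq:moment}
\lan d\mu(x)y,\xi\ran=\om(L_x\xi,y)=\lan JL_x\xi,y\ran,\qquad y\in T_xM.
\end{equation}
The following is assumed throughout.

\medskip
\noindent{\bf Hypothesis (H):} \emph{The map $\mu$ is proper, and the action on $\mu^{-1}(0)$ is free.}
\medskip

Thus $\bar M:=\mu^{-1}(0)/G$ is a closed symplectic manifold.

Every $G$-bundle over $\R^2=\C$ is trivial. A connection and an equivariant map therefore amount to a smooth one-form $A=\Phi\,ds+\Psi\,dt$ with values in $\g$ and a smooth map $u:\C\to M$, where $z=s+it$. Put $d_Au:=du+L_uA=v_s\,ds+v_t\,dt$. The \emph{vortex equations} of \cite{CGS,Mu} are
\begin{equation}\label{eq:vortex}
v_t=Jv_s,\qquad\dd_s\Psi-\dd_t\Phi+[\Phi,\Psi]=-\mu(u).
\end{equation}
A \emph{vortex} $W=[A,u]$ is a class of solutions modulo the gauge action $g^*(A,u)=(g^{-1}Ag+g^{-1}dg,\,g^{-1}u)$. Its energy density, and its energy on a set $X\subseteq\C$, are
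\[
e_W:=|v_s|^2+|\mu(u)|^2,\qquad E(W,X):=\int_Xe_W\,ds\,dt,\qquad E(W):=E(W,\C).
\]
Let $\ME$ be the set of vortices of finite energy for which $u(\C)$ has compact closure.

We call $(M,\om)$ \emph{aspherical} if $\om$ integrates to zero over every smooth map $S^2\to M$. We call $(M,\om,\mu,J)$ \emph{convex at $\infty$} if there are a proper invariant smooth function $f:M\to[0,\infty)$ and a number $f_0$ such that
\begin{equation}\label{eq:convex}
\na^2f(y,y)+\na^2f(Jy,Jy)\geq0,\qquad df(x)JL_x\mu(x)\geq0
\end{equation}
whenever $f(x)\geq f_0$ and $y\in T_xM$.

The subject of this article is the following theorem of F.~Ziltener \cite[Theorem 1]{Zi2}. It is the compactness result behind the symplectic approach to the quantum Kirwan map. Stable maps and convergence are defined in Section \ref{sec:stable}.

\begin{thm}[Bubbling]\label{thm:bubb}
Suppose that (H) holds, that $(M,\om)$ is aspherical, and that $(M,\om,\mu,J)$ is convex at $\infty$. Fix $k\geq0$. Let $W_\nu\in\ME$ and $z_1^\nu,\ldots,z_k^\nu\in\C$ be sequences with $E(W_\nu)>0$, $\sup_\nu E(W_\nu)<\infty$, and, if $k\geq2$,
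\begin{equation}\label{eq:sep}
\limsup_{\nu\to\infty}\,\min_{i\neq j}|z_i^\nu-z_j^\nu|>0.
\end{equation}
Then a subsequence of $(W_\nu,z_0^\nu:=\infty,z_1^\nu,\ldots,z_k^\nu)$ converges to a genus $0$ stable map of vortices and holomorphic spheres in $\bar M$ with $k+1$ marked points.
\end{thm}

In \cite{Zi2} the upper limit in \eqref{eq:sep} is written for each pair $i\neq j$ separately. The proof there uses one subsequence that works for all pairs, which is what \eqref{eq:sep} says. This reading is forced, because \eqref{eq:sep} is necessary for the conclusion (Remark \ref{rmk:sep}).

The idea of our proof is to locate all bubbles at once, before taking any limit. Cut the plane into vertical strips of equal small energy for $W_\nu$, and do the same with horizontal strips. The cutting lines cross in a bounded number of points. A rectangle that misses these points lies in a single strip, so every disc or annulus that keeps away from them has small energy.

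Add the marked points to this grid. As $\nu\to\infty$, the points group themselves into a tree of clusters. Clusters of bounded diameter give vortices, and the others give spheres in $\bar M$. Small energy on discs yields convergence to these components. Small energy on annuli shows that the components connect and that no energy is lost. Deleting the unstable components finishes the proof.

The analysis is elementary as well. At scale one, the axial gauge expresses the connection as an integral of $\mu(u)$. At large scales we need no gauge, since we work with the induced map to $M/G$, whose Laplacian is bounded after rescaling.

\subsection*{Related work and remarks}
The original proof is in \cite{Zi2} and in the memoir \cite{Zi3}, which also allows colliding marked points (see Remark \ref{rmk:collide}). It adapts the approach to Gromov compactness of D.~McDuff and D.~A.~Salamon \cite{MS}. Hard rescaling detects energy loss, soft rescaling finds one bubble at a time, and a second induction inserts the marked points. The analytic input includes Uhlenbeck compactness, Lemma 9.1 and Proposition 11.1 of A.~R.~Gaio and D.~A.~Salamon \cite{GS}, and the equivariant isoperimetric inequality of \cite{Zi1}. The compactness theorems of A.~Ott \cite{Ott} and of D.~Wang and G.~Xu \cite{WX} follow the same scheme, and that of C.~Woodward \cite{Wo} builds on Ziltener's and Ott's. We use none of these results. Apart from basic differential geometry, we quote only the three textbook facts stated in Appendix \ref{sec:aux}.

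Several ideas are borrowed, although we prove what we need. The differential inequalities in Lemma \ref{le:ident}, and the use of one of them to bound $\mu(u)$, come from \cite{GS}. The energy identity is from \cite{CGS}, and the maximum principle for $f\circ u$ is from \cite{CGMS}. Deducing decay on annuli from an isoperimetric inequality is the method of \cite{MS,GS,Zi1}. We apply the ordinary inequality to the classical minimal coupling form on the orbit space. This loses the sharp decay rate of \cite{Zi1}, which the theorem does not require. Our bound on the energy density is a Courant--Lebesgue argument.

Adding auxiliary points to the domain is a familiar way of proving Gromov compactness. See \cite[Section 10.2]{BEHWZ}, and the work of M.~Swaminathan \cite{Sw} for a quantitative version. There the points are selected successively, by looking for large gradients. The tree of clusters of a configuration is also standard; see \cite{FM} and \cite[Appendix D]{MS}. Our grid is an elementary example of an $\eps$-net in the sense of D.~Haussler and E.~Welzl \cite{HW}. We have not seen it used for bubbling. Its advantage is that it is explicit and controls annuli of every modulus as well as discs.

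\subsection*{Organization}
Section \ref{sec:stable} recalls the definitions. Section \ref{sec:comp} states the a priori estimates and derives compactness at a given scale from them. Section \ref{sec:grid} constructs the grid and treats annuli. Theorem \ref{thm:bubb} is proved in Section \ref{sec:proof}. The appendices contain the proof of the a priori estimates and the auxiliary facts; they do not depend on the other results.

\section{Stable maps of vortices and holomorphic spheres}\label{sec:stable}

The definitions in this section are those of \cite[Section 2]{Zi2}.

\subsection{Stable maps}
Let $M^*\subseteq M$ be the open set of points with trivial stabilizer, and let $q:M^*\to M^*/G$ be the projection. Then $\bar M$ is a submanifold of $M^*/G$. For $x\in\mu^{-1}(0)$, the map $dq$ identifies
\[
H_x:=\ker d\mu(x)\cap J\ker d\mu(x)=\ker d\mu(x)\cap(\operatorname{im}L_x)^\perp
\]
with $T_{q(x)}\bar M$. It carries $\om$ to the reduced form $\bar\om$, and $J$ to a compatible almost complex structure $\bar J$. The energy of a $\bar J$-holomorphic map $\bar u$ is $\int\bar u^*\bar\om$.

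A vortex $W=[A,u]$ induces the map $\bar u_W:=Gu:\C\to M/G$. For $W\in\ME$ this map extends continuously to $S^2=\C\cup\{\infty\}$, with $\bar u_W(\infty)\in\bar M$ (Corollary \ref{cor:infty}).

\begin{defi}\label{defi:st}
A \emph{(genus $0$) stable map with $k+1$ marked points} consists of
\begin{itemize}
\item a finite tree $T=V\sqcup\bar T$, with adjacency relation $\sim$;
\item a vortex $W_\al\in\ME$ for each $\al\in V$, for which we put $\bar u_\al:=\bar u_{W_\al}$;
\item a $\bar J$-holomorphic map $\bar u_\al:S^2\to\bar M$ for each $\al\in\bar T$;
\item nodal points $z_{\al\be}\in S^2$ for $\al\sim\be$, and marked points $(\al_i,z_i)\in T\times S^2$ for $0\leq i\leq k$.
\end{itemize}
Let $E_\al$ be the energy of the component $\al$. Its \emph{special points} are the $z_{\al\be}$ with $\be\sim\al$ and the $z_i$ with $\al_i=\al$. Three conditions are imposed.
\begin{enumerate}[(i)]
\item {\bf(Special points)} The special points of each vertex are pairwise distinct. If $\al\in V$, then $z_{\al\be}=\infty$ for all $\be\sim\al$. If $\al_0\in V$, then $z_0=\infty$.
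\item {\bf(Connectedness)} $\bar u_\al(z_{\al\be})=\bar u_\be(z_{\be\al})$ whenever $\al\sim\be$.
\item {\bf(Stability)} Suppose that $E_\al=0$. If $\al\in V$, then $\al=\al_i$ for some $i\geq1$. If $\al\in\bar T$, then $\al$ has at least three special points.
\end{enumerate}
\end{defi}

\subsection{Convergence to a stable map}
Put $Z_\al:=\{z_{\al\be}\mid\be\sim\al\}$. Define $z_{\al,i}:=z_i$ if $\al=\al_i$. Otherwise put $z_{\al,i}:=z_{\al\be}$, where $\be$ follows $\al$ on the path to $\al_i$.

\begin{defi}\label{defi:conv}
The sequence $(W_\nu,\infty,z_1^\nu,\ldots,z_k^\nu)$ \emph{converges} to a stable map if $E(W_\nu)\to\sum_{\al\in T}E_\al$ and there are M\"obius transformations $\phi_\al^\nu$, $\al\in T$, with the following properties.
\begin{enumerate}[(i)]
\item For $\al\in V$, each $\phi_\al^\nu$ is a translation. For $\al\in\bar T$, we have $\phi_\al^\nu(z_{\al,0})=\infty$, and $(\phi_\al^\nu\circ\psi)'\to\infty$ on $\C$ for every M\"obius transformation $\psi$ with $\psi(\infty)=z_{\al,0}$.
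\item If $\al\sim\be$, then $(\phi_\al^\nu)^{-1}\circ\phi_\be^\nu\to z_{\al\be}$ locally uniformly on $S^2\setminus\{z_{\be\al}\}$.
\item For $\al\in V$, suitable representatives of $(\phi_\al^\nu)^*W_\nu$ converge in $C^\infty$ on compact subsets of $\C$ to a representative of $W_\al$. For $\al\in\bar T$ and compact $Q\subseteq S^2\setminus(Z_\al\cup\{z_{\al,0}\})$, the maps $\bar u_{W_\nu}\circ\phi_\al^\nu$ send $Q$ into $M^*/G$ for large $\nu$, and converge to $\bar u_\al$ in $C^1$ on $Q$.
\item $(\phi_{\al_i}^\nu)^{-1}(z_i^\nu)\to z_i$ for $1\leq i\leq k$.
\end{enumerate}
\end{defi}

In \cite{Zi2} the first half of (iii) is phrased as convergence in the quotient $C^\infty$-topology over compact domains. This follows from the convergence of representatives.

\begin{rmk}\label{rmk:sep}
Convergence implies $\liminf_\nu|z_i^\nu-z_j^\nu|>0$ for $1\leq i<j\leq k$. To see this, let $\al:=\al_i$ and parametrize this component so that $z_{\al,0}=\infty$. Then $z_i\in\C$, and $\phi_\al^\nu$ is affine with $|(\phi_\al^\nu)'|\geq1$ for large $\nu$. Start from (iv) and apply (ii) along the path from $\al_j$ to $\al$. This gives $(\phi_\al^\nu)^{-1}(z_j^\nu)\to z_{\al,j}\neq z_i$, and the assertion follows.

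Hence \eqref{eq:sep} is necessary in Theorem \ref{thm:bubb}. For $k\leq2$ it is the same as the condition on each pair. For $k\geq3$ the latter would not suffice: let $(z_1^\nu,z_2^\nu,z_3^\nu)$ alternate between $(0,1/\nu,1)$ and $(0,1,1/\nu)$.
\end{rmk}

\section{Compactness for rescaled vortices}\label{sec:comp}

From now on $M$ satisfies the hypotheses of Theorem \ref{thm:bubb}. By (H) we can fix $\delta>0$ such that the compact set
\[
N:=\{x\in M\mid|\mu(x)|\leq\delta\}
\]
lies in $M^*$. We embed the manifold $M^*/G$ in a Euclidean space, and view $q$ as an invariant vector-valued function on $M^*$. We write $v:=v_s$ and $\Delta:=\dd_s^2+\dd_t^2$. The open disc of radius $r$ about $z$ is $B_r(z)$, and $B_r:=B_r(0)$. Constants called $C$ may change from line to line.

Every vortex has a representative in \emph{axial gauge}, meaning that $\Phi\equiv0$ and $\Psi(0,t)=0$. It is obtained by parallel transport along the imaginary axis and then along horizontal lines. In this gauge the second equation in \eqref{eq:vortex} becomes
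\begin{equation}\label{eq:axial}
\Psi(s,t)=-\int_0^s\mu(u(s',t))\,ds'.
\end{equation}

The two compactness statements of this section rest on the next result, which is proved in Appendix \ref{sec:vort}.

\begin{prop}[A priori estimates]\label{prop:apriori}
There are a compact invariant set $K\subseteq M$ and constants $\eps_0,C>0$ such that the following holds for all $W=[A,u]\in\ME$.
\begin{enumerate}[(i)]
\item $u(\C)\subseteq K$.
\item If $E(W,B_r(z))\leq\eps_0$, then
\[
e_W(z)\leq Cr^{-2}E(W,B_r(z)),\qquad|\mu(u(z))|\leq Cr^{-2}.
\]
\item If $E(W)\leq\Lambda$, then $\sup_\C e_W$ is bounded by a constant depending only on $\Lambda$.
\item $|\Delta(q\circ u)|\leq C(|v|^2+|\mu(u)|)$ at all points that $u$ maps into $N$.
\end{enumerate}
\end{prop}

\begin{prop}[Compactness at scale one]\label{prop:one}
Let $W_\nu\in\ME$ have bounded energy. Then a subsequence of the representatives in axial gauge converges in $C^\infty_\loc(\C)$ to a representative of some $W\in\ME$.
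\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Embed $M$ in a Euclidean space, and extend $J$ and $L$ to smooth matrix-valued functions near $K$. In axial gauge the first vortex equation can be written in the two forms
\[
\dd_su=-J(u)(\dd_tu+L_u\Psi),\qquad\dd_tu=J(u)\dd_su-L_u\Psi.
\]
Differentiate the first by $s$, the second by $t$, and add. The mixed derivatives cancel, so
\begin{equation}\label{eq:poisson}
\Delta u=F(u,du,\Psi,d\Psi)
\end{equation}
for a fixed smooth function $F$.

By Proposition \ref{prop:apriori}(i),(iii) and \eqref{eq:axial}, the sequences $u_\nu$, $\Psi_\nu$ and $du_\nu$ are locally bounded. By \eqref{eq:axial} again, so is $d\Psi_\nu$. Thus \eqref{eq:poisson} and Lemma \ref{le:schauder} bound $u_\nu$ in $C^{1,1/2}_\loc$.

Suppose that $u_\nu$ is bounded in $C^{j,1/2}_\loc$ for some $j\geq1$. Then so is $\Psi_\nu$, by \eqref{eq:axial}. Hence $\Delta u_\nu$ is bounded in $C^{j-1,1/2}_\loc$, and $u_\nu$ is bounded in $C^{j+1,1/2}_\loc$. So all derivatives are locally bounded, and the Arzel\`a--Ascoli theorem gives a convergent subsequence. The limit solves \eqref{eq:vortex}, takes values in $K$, and has finite energy by Fatou's lemma.
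\end{proof}

\begin{prop}[Compactness at large scales]\label{prop:large}
Let $W_\nu=[A_\nu,u_\nu]\in\ME$, let $\phi_\nu(z)=c_\nu+r_\nu z$ with $0<r_\nu\to\infty$, and let $\Omega\subseteq\C$ be open. Assume that every point of $\Omega$ has a neighbourhood $U$ with $E(W_\nu,\phi_\nu(U))\leq\eps_0$ for large $\nu$.

Then $u_\nu\circ\phi_\nu$ maps any given compact subset of $\Omega$ into $N$ for large $\nu$. A subsequence of $q\circ u_\nu\circ\phi_\nu$ converges in $C^1_\loc(\Omega)$ to a $\bar J$-holomorphic map $\bar u:\Omega\to\bar M$. Along it, the densities $r_\nu^2e_{W_\nu}\circ\phi_\nu$ are locally bounded and converge pointwise to $\bar\om(\dd_s\bar u,\dd_t\bar u)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Fix a compact subset of $\Omega$. For large $\nu$, Proposition \ref{prop:apriori}(ii) gives on this set
\begin{equation}\label{eq:rescaled}
|v_\nu|\circ\phi_\nu\leq Cr_\nu^{-1},\qquad|\mu(u_\nu)|\circ\phi_\nu\leq Cr_\nu^{-2},
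\end{equation}
with $C$ independent of $\nu$. So $u_\nu\circ\phi_\nu$ takes values in $N$ there, and the densities are bounded. By Proposition \ref{prop:apriori}(iv), the bounded maps $q\circ u_\nu\circ\phi_\nu$ have locally bounded Laplacians. By Lemma \ref{le:schauder} a subsequence converges in $C^1_\loc(\Omega)$, and by \eqref{eq:rescaled} the limit $\bar u$ takes values in $\bar M$.

Fix $z\in\Omega$. By \eqref{eq:rescaled}, the vectors $r_\nu v_\nu(\phi_\nu(z))$ stay in a compact subset of $TM$. Let $y\in T_xM$ be any limit point. Then $\mu(x)=0$. Since $q$ is invariant, we have $d(q\circ u_\nu)=dq\circ d_{A_\nu}u_\nu$, and hence
\[
dq(y)=\dd_s\bar u(z),\qquad dq(Jy)=\dd_t\bar u(z).
\]
Both vectors are tangent to $\bar M$. Therefore $y$ and $Jy$ lie in $\ker d\mu(x)$, that is, $y\in H_x$. It follows that $\dd_t\bar u=\bar J\dd_s\bar u$ and $|y|^2=\bar\om(\dd_s\bar u,\dd_t\bar u)$ at $z$. As $y$ was an arbitrary limit point and $r_\nu^2|\mu(u_\nu)|^2\circ\phi_\nu\to0$, the densities converge as stated.
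\end{proof}

\section{The energy grid and annuli}\label{sec:grid}

For $c\in\C$ and $0\leq r<R\leq\infty$ put $\An_c(r,R):=\{z\in\C\mid r<|z-c|<R\}$. The following observation replaces the search for bubbles. The case $r=0$ covers discs.

\begin{prop}[Energy grid]\label{prop:grid}
Let $\eps,\Lambda>0$, and let $j\geq4\Lambda/\eps$ be an integer. For every vortex $W$ with $E(W)\leq\Lambda$ there is a nonempty set $S\subseteq\C$ of at most $j^2$ points such that, for all $c,r,R$,
\[
S\cap\An_c(r/2,2R)=\emptyset\quad\Longrightarrow\quad E(W,\An_c(r,R))\leq\eps.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
By the intermediate value theorem, there are $j$ vertical lines that cut $\C$ into $j+1$ strips (two of them half-planes) of equal energy. Choose $j$ horizontal lines in the same way, and let $S$ be the set of crossings.

Consider an open rectangle with sides parallel to the axes, possibly unbounded. If it meets both a vertical and a horizontal line, then it contains their crossing. So if it misses $S$, it lies in one strip and has energy at most $\eps/4$. The set
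\[
\big\{c+s+it\ \big|\ r/\sqrt2<\max(|s|,|t|)<R\big\}
\]
is a union of four such rectangles. It contains $\An_c(r,R)$ and is contained in $\An_c(r/2,2R)$.
\end{proof}

\begin{prop}[Decay on annuli]\label{prop:decay}
There are constants $\eps\in(0,\eps_0]$ and $\gamma,C>0$ with the following property. Let $W=[A,u]\in\ME$, $1\leq r<R\leq\infty$, and $E(W,\An_c(r,R))\leq\eps$. Let $a\geq4$ and $X:=\{z\in\C\mid ar\leq|z-c|\leq R/a\}$. Then $u(X)\subseteq N$ and
\[
E(W,X)+\diam q(u(X))\leq Ca^{-\gamma}.
\]
\end{prop}

In the proof, and again in Appendix \ref{sec:vort}, we use the function $I(\rho):=\rho\int_{|z|=\rho}e_W\,|dz|$. It satisfies
\begin{equation}\label{eq:I}
\rho\frac d{d\rho}E(W,B_\rho)=I(\rho),\qquad\Big(\int_{|z|=\rho}|v|\,|dz|\Big)^2\leq2\pi I(\rho).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We may assume that $c=0$ and $16r\leq R<\infty$. Indeed, $X$ is empty if $R<16r$, and the case $R=\infty$ follows by exhaustion.

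For $2r\leq|z|\leq R/2$ the disc $B_{|z|/2}(z)$ lies in $\An_0(r,R)$, so Proposition \ref{prop:apriori}(ii) gives
\begin{equation}\label{eq:point}
|z|^2e_W(z)\leq CE(W,B_{|z|/2}(z))\leq C\eps.
\end{equation}
Since $|z|\geq2$, we have $u(z)\in N$ in this range if $\eps$ is small. By \eqref{eq:I}, the length $\ell(\rho)$ of $q\circ u$ on the circle $|z|=\rho$ satisfies $\ell(\rho)^2\leq CI(\rho)\leq C\eps$ for $2r\leq\rho\leq R/2$.

Let $\theta:=(L^*L)^{-1}L^*$, an equivariant $\g$-valued one-form on $M^*$ with $\theta(X_\xi)=\xi$. The one-form $\lan\mu,\theta\ran$ is invariant, so Cartan's formula gives $\iota_{X_\xi}d\lan\mu,\theta\ran=-d\lan\mu,\xi\ran=-\iota_{X_\xi}\om$. Hence $\om+d\lan\mu,\theta\ran=q^*\sigma$ for a closed two-form $\sigma$ on $M^*/G$. The energy identity \eqref{eq:energy} of Appendix \ref{sec:vort} now reads
\[
e_W\,ds\wedge dt=(q\circ u)^*\sigma-d\lan\mu(u),\theta(d_Au)\ran.
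\]
Integrate this over $\An_0(ar,R/a)$ for $2\leq a\leq\sqrt{R/r}$, and call the result $\mathcal E(a)$. For small $\eps$, Lemma \ref{le:cone}(i) with $Q=q(N)$ bounds the first term by $C(\ell(ar)^2+\ell(R/a)^2)$. The second term contributes at most $C\int|\mu(u)||v|\,|dz|\leq CI(\rho)/\rho\leq CI(\rho)$ on each boundary circle $|z|=\rho$. Therefore
\[
\mathcal E(a)\leq C\big(I(ar)+I(R/a)\big)=-Ca\,\mathcal E'(a).
\]
With $2\gamma:=1/C$ this integrates to $\mathcal E(a)\leq\eps(a/2)^{-2\gamma}$, which proves the energy bound.

Now let $4r\leq|z|\leq R/4$. Then $B_{|z|/2}(z)\subseteq\An_0(a'r,R/a')$ for $a':=\frac12\min(|z|/r,R/|z|)\geq2$. So \eqref{eq:point} improves to
\[
|d(q\circ u)(z)|\leq C\sqrt{e_W(z)}\leq\frac C{|z|}\Big(\Big(\frac r{|z|}\Big)^\gamma+\Big(\frac{|z|}R\Big)^\gamma\Big).
\]
Any two points of $X$ are joined within $X$ by a radial segment and a circular arc. Integrating along these gives the bound on the diameter.
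\end{proof}

\begin{cor}[Value at $\infty$]\label{cor:infty}
For $W\in\ME$, the map $\bar u_W$ has a limit at $\infty$, and this limit lies in $\bar M$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:infty}]
Proposition \ref{prop:decay} with $R=\infty$ and $r$ large shows that the limit exists in $q(N)$. By Proposition \ref{prop:apriori}(ii), $\mu(u(z))\to0$ as $z\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:bubb} (Bubbling)}\label{sec:proof}

We form the tree of clusters of the grid and the marked points, and take a limit at each vertex. Then we show that the limits fit together (Claim \ref{claim:neck}) and remove the unstable ones. We pass to a subsequence finitely many times, without changing notation.

\begin{proof}[Proof of Theorem \ref{thm:bubb}]
We may assume that $E(W_\nu)$ converges to some $E$ and, by \eqref{eq:sep}, that the distances between the marked points are bounded away from $0$. Letting $r\to\infty$ in Proposition \ref{prop:apriori}(ii) shows that a vortex in $\ME$ of energy at most $\eps_0$ has energy zero. Hence $E\geq\eps_0>0$.

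Take $\eps$ from Proposition \ref{prop:decay}, and let $S_\nu$ be a grid for $W_\nu$ as in Proposition \ref{prop:grid}, with $\Lambda=\sup_\nu E(W_\nu)$. List the marked points and the points of $S_\nu$ as $p_1^\nu,\ldots,p_n^\nu$, where $p_i^\nu=z_i^\nu$ for $1\leq i\leq k$. Repetitions are allowed, so we may take $n$ independent of $\nu$.

\medskip
\noindent{\bf The tree of clusters.}
We define a rooted tree whose vertices, called \emph{clusters}, are nonempty subsets of $\{1,\ldots,n\}$. The root is the whole set. Given a cluster $\al$, pass to a subsequence along which the diameter of $\{p_i^\nu\mid i\in\al\}$ is bounded or tends to $\infty$. In the first case call $\al$ a \emph{leaf} and put $r_\al^\nu:=1$. In the second case let $r_\al^\nu$ be this diameter. Define
\[
c_\al^\nu:=p_{\min\al}^\nu,\qquad\phi_\al^\nu(z):=c_\al^\nu+r_\al^\nu z.
\]
After passing to a further subsequence, the limits $x_{\al i}:=\lim_\nu(\phi_\al^\nu)^{-1}(p_i^\nu)\in\C$ exist for $i\in\al$.

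A leaf has no children, and for it we put $Y_\al:=\emptyset$. If $\al$ is not a leaf, then $Y_\al:=\{x_{\al i}\mid i\in\al\}$ has diameter one. Its \emph{children} are the fibres $\be$ of the map $i\mapsto x_{\al i}$, and we denote the value on $\be$ by $z_{\al\be}$. Children are proper subsets of their parent, so the construction ends.

For a child $\be$ of $\al$ we have by construction
\begin{equation}\label{eq:nested}
r_\be^\nu/r_\al^\nu\to0,\qquad(\phi_\al^\nu)^{-1}(c_\be^\nu)\to z_{\al\be}.
\end{equation}
Put $R_\be^\nu:=r_\al^\nu$ in this case, and $R_\be^\nu:=\infty$ if $\be$ is the root. There is a constant $b\geq1$ such that, for all clusters $\be$ and all large $\nu$,
\begin{equation}\label{eq:gap}
|p_i^\nu-c_\be^\nu|\leq br_\be^\nu/2\quad\text{if }i\in\be,\qquad
|p_i^\nu-c_\be^\nu|\geq2R_\be^\nu/b\quad\text{if }i\notin\be.
\end{equation}
The first inequality is clear. For the second, let $\al'$ be the smallest cluster containing $\be$ and $i$. Then $\be$ and $i$ lie in different children of $\al'$. So the distance is at least a constant times $r_{\al'}^\nu$, and $r_{\al'}^\nu\geq R_\be^\nu$ for large $\nu$.

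\medskip
\noindent{\bf The components.}
If $\al$ is a leaf, Proposition \ref{prop:one} gives a limit $W_\al\in\ME$ of a subsequence of $(\phi_\al^\nu)^*W_\nu$. We put $\bar u_\al:=\bar u_{W_\al}$.

Suppose that $\al$ is not a leaf. By \eqref{eq:nested} and \eqref{eq:gap}, $(\phi_\al^\nu)^{-1}(p_i^\nu)\to\infty$ for $i\notin\al$. So every point of $\C\setminus Y_\al$ is the centre of a disc whose image under $\phi_\al^\nu$ misses $S_\nu$ for large $\nu$. By Proposition \ref{prop:grid}, the image of the concentric disc of half the radius has energy at most $\eps$. Hence Proposition \ref{prop:large} applies on $\C\setminus Y_\al$. The limit has finite energy by Fatou's lemma, so by Theorem \ref{thm:remov} it extends to a $\bar J$-holomorphic sphere $\bar u_\al:S^2\to\bar M$.

In both cases $\bar u_{W_\nu}\circ\phi_\al^\nu\to\bar u_\al$ locally uniformly on $\C\setminus Y_\al$. On this set the rescaled energy densities are locally bounded and converge pointwise to the density of the limit. Let $E_\al$ be the energy of the limit, and define
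\[
m_\be:=\sum_{\text{clusters }\al\subseteq\be}E_\al,\qquad D_\be^\nu(a):=B_{R_\be^\nu/a}(c_\be^\nu).
\]
For the root, $D_\be^\nu(a)=\C$.

\begin{claim}\label{claim:neck}
For every cluster $\be$ we have
\begin{equation}\label{eq:mass}
\lim_{a\to\infty}\limsup_{\nu\to\infty}\big|E(W_\nu,D_\be^\nu(a))-m_\be\big|=0.
\end{equation}
If $\be$ is a child of $\al$, then $\bar u_\be(\infty)=\bar u_\al(z_{\al\be})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:neck}]
By \eqref{eq:gap} and Proposition \ref{prop:grid}, the annulus about $c_\be^\nu$ with radii $br_\be^\nu$ and $R_\be^\nu/b$ has energy at most $\eps$ for large $\nu$. For $a\geq4b$ consider the neck
\[
X_\be^\nu(a):=\{z\in\C\mid ar_\be^\nu\leq|z-c_\be^\nu|\leq R_\be^\nu/a\}.
\]
By Proposition \ref{prop:decay}, $\bar u_{W_\nu}$ maps the neck into $q(N)$, and
\begin{equation}\label{eq:neck}
E(W_\nu,X_\be^\nu(a))+\diam\bar u_{W_\nu}(X_\be^\nu(a))\leq C(a/b)^{-\gamma}.
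\end{equation}

Fix a large $a$. For large $\nu$, the disc $D_\be^\nu(a)$ is, up to a null set, the disjoint union of the neck, the discs $D_{\be'}^\nu(a)$ of the children $\be'$ of $\be$, and a remainder. The preimage of the remainder under $\phi_\be^\nu$ is $B_a$ minus discs of radius $1/a$, whose centres converge to the points of $Y_\be$. By dominated convergence, the energy of the remainder tends to that of the component $\be$ on $B_a\setminus\bigcup_{y\in Y_\be}B_{1/a}(y)$. This tends to $E_\be$ as $a\to\infty$. Together with \eqref{eq:neck}, this proves \eqref{eq:mass} by induction from the leaves.

Now let $\be$ be a child of $\al$. For large $\nu$ the neck contains the points $c_\be^\nu+ar_\be^\nu$ and $c_\be^\nu+r_\al^\nu/a$. Letting $\nu\to\infty$ in \eqref{eq:neck} and using \eqref{eq:nested}, we get
\[
|\bar u_\be(a)-\bar u_\al(z_{\al\be}+1/a)|\leq C(a/b)^{-\gamma}
\]
for large $a$. The second assertion follows as $a\to\infty$.
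\end{proof}

For the root, \eqref{eq:mass} says that $E$ is the sum of all the $E_\al$.

\medskip
\noindent{\bf The stable map.}
Call a cluster $\be$ \emph{active} if $m_\be>0$ or if $\be$ contains one of the indices $1,\ldots,k$. The root is active, and so is the parent of any active cluster. Call an active cluster $\be$ \emph{redundant} if $E_\be=0$ and $\be$ has exactly one active child. Let $T$ be the set of active clusters that are not redundant. Let $V$ be the set of active leaves, and $\bar T:=T\setminus V$.

Starting from an active cluster $\be$, pass to the active child for as long as the current cluster is redundant. This ends at a cluster $\be^*\in T$. The skipped components are constant spheres, so Claim \ref{claim:neck} gives
\begin{equation}\label{eq:star}
\bar u_{\be^*}(\infty)=\bar u_\be(\infty).
\end{equation}
For each $\al\in T$ and each active child $\be$ of $\al$, join $\al$ to $\be^*$ and put
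\[
z_{\al\be^*}:=z_{\al\be},\qquad z_{\be^*\al}:=\infty.
\]
This makes $T$ a tree with root $\al_0:=\{1,\ldots,n\}^*$. Put $z_0:=\infty$. For $1\leq i\leq k$, let $\al_i\in V$ be the leaf containing $i$, and put $z_i:=x_{\al_ii}$.

We check {\bf Definition \ref{defi:st}}. Each vertex has exactly one special point at $\infty$, which is $z_0$ or the node towards the root. On a sphere, the other special points are distinct elements of $Y_\al$. On a vortex, they are marked points, and these are distinct by \eqref{eq:sep}. Connectedness follows from Claim \ref{claim:neck} and \eqref{eq:star}.

For stability, let $\al\in T$ have $E_\al=0$. If $\al\in V$, then $m_\al=0$, so $\al$ contains one of $1,\ldots,k$. If $\al\in\bar T$, then $\al$ has an active child because it is active, and a second one because it is not redundant. Together with $\infty$ this gives three special points.

We check {\bf Definition \ref{defi:conv}}, using the maps $\phi_\al^\nu$. All discarded clusters have energy zero, so $E=\sum_{\al\in T}E_\al$. Since $z_{\al,0}=\infty$ for every $\al$, condition (i) holds by construction, and so does (iv). The limits \eqref{eq:nested} remain valid with $\be^*$ in place of $\be$. Hence $(\phi_\al^\nu)^{-1}\circ\phi_{\be^*}^\nu$ is affine, with slope tending to $0$ and constant term tending to $z_{\al\be^*}$. This gives (ii) for this map and for its inverse. Condition (iii) for $\al\in V$ holds by the choice of $W_\al$.

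Finally, let $\al\in\bar T$. A point of $Y_\al\setminus Z_\al$ has the form $z_{\al\be}$ with $\be$ inactive, so that $m_\be=0$. By \eqref{eq:mass} there is an $a$ with $E(W_\nu,D_\be^\nu(a))\leq\eps_0$ for large $\nu$. By \eqref{eq:nested}, this disc contains $\phi_\al^\nu(B_{1/(2a)}(z_{\al\be}))$ for large $\nu$. So Proposition \ref{prop:large} applies on all of $\C\setminus Z_\al$, and to every subsequence. Each limit obtained in this way agrees with $\bar u_\al$ off a finite set, hence everywhere. Therefore $\bar u_{W_\nu}\circ\phi_\al^\nu\to\bar u_\al$ in $C^1_\loc(\C\setminus Z_\al)$. This proves (iii) and Theorem \ref{thm:bubb}.
\end{proof}

\begin{rmk}\label{rmk:collide}
Hypothesis \eqref{eq:sep} was used only to see that the marked points on a vortex are distinct. For arbitrary sequences $z_i^\nu$, the proof gives all the other conditions of Definitions \ref{defi:st} and \ref{defi:conv}.
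\end{rmk}

\appendix

\section{Vortices}\label{sec:vort}

This appendix proves Proposition \ref{prop:apriori}. Along a solution $(A,u)$ of \eqref{eq:vortex} we abbreviate $e:=e_W$, $\mu:=\mu(u)$ and $L:=L_u$.

\begin{lemma}[Identities and differential inequalities]\label{le:ident}
Every solution of \eqref{eq:vortex} satisfies
\begin{align}
e\,ds\wedge dt&=u^*\om-d\lan\mu,A\ran,\label{eq:energy}\\
\Delta(h\circ u)&=\na^2h(v,v)+\na^2h(Jv,Jv)+dh(JL\mu),\label{eq:lap}
\end{align}
where $h$ is any smooth invariant function on an invariant open subset of $M$. If $u$ takes values in a compact set $K$, then
\begin{equation}\label{eq:bochner}
\Delta e\geq-Ce^2,\qquad\Delta|\mu|^2\geq c_0|\mu|^2-Ce^2,
\end{equation}
with constants $c_0,C>0$ that depend on $K$ but not on the solution.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:ident}]
Put $\kappa:=\dd_s\Psi-\dd_t\Phi+[\Phi,\Psi]=-\mu$. Expanding $\om(v_s,v_t)$ by means of \eqref{eq:moment} and $\om(L\Phi,L\Psi)=\lan\mu,[\Phi,\Psi]\ran$ gives
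\[
(u^*\om-d\lan\mu,A\ran)(\dd_s,\dd_t)=\om(v_s,v_t)-\lan\mu,\kappa\ran=e.
\]
This is \eqref{eq:energy}.

For a vector field $y$ along $u$ define $D_sy:=\na_sy+\na_yX_\Phi$ and $D_ty:=\na_ty+\na_yX_\Psi$. These operators are gauge covariant, so they can be computed at any given point in a gauge in which $A$ vanishes at that point. Doing so shows that $D_s(\tau\circ u)=\na_{v_s}\tau$ and $D_t(\tau\circ u)=\na_{v_t}\tau$ for every invariant tensor field $\tau$, and that
\begin{equation}\label{eq:struct}
D_sv_t-D_tv_s=L\kappa=-L\mu,\qquad[D_s,D_t]y=\operatorname{Rm}(v_s,v_t)y+\na_yX_\kappa.
\end{equation}
Here $\operatorname{Rm}$ is the Riemann tensor. Since $\om$ is closed, we have $\na_{Jv}J=-J\na_vJ=(\na_vJ)J$; see \cite[Lemma C.7.1]{MS}. So when we differentiate $v_s=-Jv_t$ and $v_t=Jv_s$, the terms containing $\na J$ cancel in the sum, and
\begin{equation}\label{eq:div}
D_sv_s+D_tv_t=-J(D_sv_t-D_tv_s)=JL\mu.
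\end{equation}
By invariance, $\dd_s(h\circ u)=dh(v_s)$ and $\dd_t(h\circ u)=dh(v_t)$. Differentiating again and using \eqref{eq:div} gives \eqref{eq:lap}.

Now assume that $u$ takes values in $K$. The function $h=\frac12|\mu|^2$ has gradient $JL\mu$, and $\na^2h(y,y)\geq-C|\mu||y|^2$ on $K$. So \eqref{eq:lap} yields
\begin{equation}\label{eq:b1}
\tfrac12\Delta|\mu|^2\geq|L\mu|^2-C|\mu||v|^2.
\end{equation}
Next, \eqref{eq:struct} and \eqref{eq:div} give
\begin{align*}
(D_s^2+D_t^2)v&=D_s(JL\mu)+D_t(L\mu)-[D_s,D_t]v_t\\
&=JL\,d\mu(v)+L\,d\mu(Jv)+O(|\mu||v|+|v|^3).
\end{align*}
By \eqref{eq:moment}, the inner products of the first two terms with $v$ are $|d\mu(v)|^2$ and $|d\mu(Jv)|^2$. Hence
\begin{equation}\label{eq:b2}
\tfrac12\Delta|v|^2\geq-C(|\mu||v|^2+|v|^4).
\end{equation}
There is a $c_0>0$ such that $|L\mu|^2\geq c_0|\mu|^2$ on $N$, because the action is free there. Off $N$ we have $|\mu|^2\leq\delta^{-2}|\mu|^4$. Thus $|L\mu|^2\geq c_0|\mu|^2-Ce^2$ everywhere. By Young's inequality, each of the two terms $C|\mu||v|^2$ is at most $\frac14c_0|\mu|^2+C'e^2$. Now \eqref{eq:b1} gives the second inequality in \eqref{eq:bochner}, and the sum of \eqref{eq:b1} and \eqref{eq:b2} gives the first.
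\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
We first prove {\bf statement (ii)} with constants that depend on a compact set containing $u(\C)$. We may take the centre of the disc to be $0$. Let $\eps_0$ be small. By \eqref{eq:bochner} and Lemma \ref{le:heinz}, applied on discs of radius $r/2$, we have $e\leq Cr^{-2}E(W,B_r)$ on $\bar B_{r/2}$. This contains the first inequality. It also gives $|\mu|^2\leq e\leq C_1r^{-2}$ on $\bar B_{r/2}$.

Consider the maximum of $|\mu|^2-4C_1r^{-4}|z|^2$ over $\bar B_{r/2}$. It is at least $|\mu(u(0))|^2$. If it is attained on the boundary, then it is at most $0$. If it is attained at an interior point, then at that point
\[
c_0|\mu|^2-Ce^2\leq\Delta|\mu|^2\leq16C_1r^{-4},
\]
so the maximum is at most $Cr^{-4}$. This proves the second inequality.

We prove {\bf statement (i)}. Since $E(W,B_1(z))\to0$ as $z\to\infty$, what we just showed gives $u(z)\in N$ for large $|z|$. Choose $f_1\geq f_0$ with $f\leq f_1$ on $N$. The open set $\{f\circ u>f_1\}$ is bounded, and $f\circ u=f_1$ on its boundary. By \eqref{eq:convex} and \eqref{eq:lap}, $f\circ u$ is subharmonic on this set. So the set is empty, by the maximum principle. Hence (i) holds with $K:=\{f\leq f_1\}$, and the constants in (ii) can be chosen independently of $W$.

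{\bf Statement (iv)} is \eqref{eq:lap} applied to the components of $q$.

We prove {\bf statement (iii)}. By translation it suffices to bound $e(0)$. In axial gauge we have $|A|\leq C|z|$, by \eqref{eq:axial} and (i). Let $0<\eta<1$. By \eqref{eq:I} we have $\int_{\eta^2}^\eta I(\rho)\,d\rho/\rho\leq\Lambda$, so there is a $\rho\in[\eta^2,\eta]$ with $I(\rho)\leq\Lambda/\log(1/\eta)$. Since $du=d_Au-LA$, the length $\ell$ of $u$ on the circle $|z|=\rho$ satisfies
\[
\ell^2\leq C\big(\Lambda/\log(1/\eta)+\eta^4\big).
\]
For small $\eta$, asphericity and Lemma \ref{le:cone}(ii) with $Q=K$ give $|\int_{B_\rho}u^*\om|\leq C\ell^2$. By \eqref{eq:energy},
\[
E(W,B_{\eta^2})\leq\int_{B_\rho}u^*\om-\int_{\dd B_\rho}\lan\mu,A\ran\leq C\big(\Lambda/\log(1/\eta)+\eta^2\big).
\]
Choose $\eta$, depending only on $\Lambda$, so that the right-hand side is at most $\eps_0$. Then (ii) gives $e(0)\leq C\eta^{-4}$.
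\end{proof}

\section{Further auxiliary results}\label{sec:aux}

The first lemma is a crude form of the classical isoperimetric inequality; compare \cite[Section 4.4]{MS}. For a map $w$ defined on part of $\C$, let $\ell(\rho)$ be the length of its restriction to the circle $|z|=\rho$.

\begin{lemma}[Short loops]\label{le:cone}
Let $\sigma$ be a closed two-form on a Riemannian manifold $Y$, and let $Q\subseteq Y$ be compact. There are constants $\ell_0,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $w:\{\rho_0\leq|z|\leq\rho_1\}\to Q$ is smooth and $\ell\leq\ell_0$ on $[\rho_0,\rho_1]$, then
\[
\Big|\int w^*\sigma\Big|\leq C\big(\ell(\rho_0)^2+\ell(\rho_1)^2\big).
\]
\item Assume that $\sigma$ integrates to zero over every smooth map $S^2\to Y$. If $w:\bar B_\rho\to Q$ is smooth and $\ell(\rho)\leq\ell_0$, then $|\int w^*\sigma|\leq C\ell(\rho)^2$.
\end{enumerate}
\end{lemma}

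\begin{proof}[Proof of Lemma \ref{le:cone}]
Embed $Y$ in a Euclidean space, and let $\pi$ be the retraction of a tubular neighbourhood onto $Y$. On $Q$, Euclidean and Riemannian lengths are comparable. If $\ell_0$ is small, then
\[
\hat w(\tau,z):=\pi\big((1-\tau)w(|z|)+\tau w(z)\big),\qquad0\leq\tau\leq1,
\]
is defined on every circle $|z|=\rho$ with $\ell(\rho)\leq\ell_0$. Over such a circle it is a cone on the loop, and the integral of $\sigma$ over this cone has absolute value at most $C\ell(\rho)^2$.

For (i), apply Stokes' theorem to $\hat w^*\sigma$ on the product of $[0,1]$ and the annulus. The face $\tau=1$ gives $\int w^*\sigma$. The face $\tau=0$ gives $0$, since there $\hat w$ factors through an interval. The two remaining faces are cones.

For (ii), the disc $w$ and the cone on its boundary form a Lipschitz sphere in $Y$. By smoothing, the integral of $\sigma$ over this sphere vanishes.
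\end{proof}

The remaining three statements are quoted from textbooks.

\begin{lemma}[Mean value inequality, {\cite[Lemma 4.3.2]{MS}}]\label{le:heinz}
Let $C>0$, and let $h\in C^2(B_r)$ satisfy $h\geq0$, $\Delta h\geq-Ch^2$ and $\int_{B_r}h<\pi/(8C)$. Then $h(0)\leq\frac8{\pi r^2}\int_{B_r}h$.
\end{lemma}

\begin{lemma}[Interior estimates, {\cite[Theorems 3.9 and 4.6]{GT}}]\label{le:schauder}
Let $h_\nu$ be a locally bounded sequence of smooth functions on an open subset of $\C$. If $\Delta h_\nu$ is locally bounded, then $h_\nu$ is bounded in $C^{1,1/2}_\loc$. If $\Delta h_\nu$ is bounded in $C^{j-1,1/2}_\loc$ for some $j\geq1$, then $h_\nu$ is bounded in $C^{j+1,1/2}_\loc$.
\end{lemma}

\begin{thm}[Removal of singularities, {\cite[Theorems B.4.1 and 4.1.2]{MS}}]\label{thm:remov}
Let $\bar J$ be a compatible almost complex structure on a closed symplectic manifold. Then every $\bar J$-holomorphic map of class $C^1$ and of finite energy on a punctured disc extends to a smooth $\bar J$-holomorphic map on the disc.
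\end{thm}

\begin{thebibliography}{BEHWZ}

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom.\ Topol.\ {\bf 7} (2003), 799--888.

\bibitem[CGMS]{CGMS} K.~Cieliebak, A.~R.~Gaio, I.~Mundet i Riera and D.~A.~Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J.\ Symplectic Geom.\ {\bf 1} (2002), 543--645.

\bibitem[CGS]{CGS} K.~Cieliebak, A.~R.~Gaio and D.~A.~Salamon, \emph{$J$-holomorphic curves, moment maps, and invariants of Hamiltonian group actions}, Internat.\ Math.\ Res.\ Notices 2000, no.~16, 831--882.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann.\ of Math.\ {\bf 139} (1994), 183--225.

\bibitem[GS]{GS} A.~R.~Gaio and D.~A.~Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J.\ Symplectic Geom.\ {\bf 3} (2005), 55--159.

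\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HW]{HW} D.~Haussler and E.~Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput.\ Geom.\ {\bf 2} (1987), 127--151.

\bibitem[MS]{MS} D.~McDuff and D.~A.~Salamon, \emph{$J$-Holomorphic Curves and Symplectic Topology}, AMS Colloquium Publications {\bf 52}, 2004.

\bibitem[Mu]{Mu} I.~Mundet i Riera, \emph{Hamiltonian Gromov--Witten invariants}, Topology {\bf 42} (2003), 525--553.

\bibitem[Ott]{Ott} A.~Ott, \emph{Removal of singularities and Gromov compactness for symplectic vortices}, arXiv:0912.2500.

\bibitem[Sw]{Sw} M.~Swaminathan, \emph{Quantitative Gromov compactness}, arXiv:2104.11771.

\bibitem[WX]{WX} D.~Wang and G.~Xu, \emph{Compactness in the adiabatic limit of disk vortices}, arXiv:1505.05945.

\bibitem[Wo]{Wo} C.~T.~Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I}, arXiv:1204.1765.

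\bibitem[Zi1]{Zi1} F.~Ziltener, \emph{The invariant symplectic action and decay for vortices}, J.\ Symplectic Geom.\ {\bf 7} (2009), 357--376.

\bibitem[Zi2]{Zi2} F.~Ziltener, \emph{A quantum Kirwan map, II: Bubbling}, arXiv:1106.1729.

\bibitem[Zi3]{Zi3} F.~Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 230} (2014), no.~1082.

\end{thebibliography}

\end{document}
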